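\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\mc}{\mathcal}
\newcommand{\vphi}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\lc}{\mathsf c}
\newcommand{\lx}{\mathsf x}
\DeclareMathOperator{\dist}{dist}

\title{Non-Bernoulli $K$-automorphisms in dimension four\\ from typical surface flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

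\begin{abstract}
Consider a skew product over a hyperbolic automorphism of $\T^2$ whose fiber is an area preserving surface flow, and whose cocycle has non-zero mean and is not cohomologous to a constant. Kanigowski, Rodriguez Hertz and Vinhage proved that it is $K$ and not Bernoulli when the fiber is a toral flow with a Diophantine rotation number and one very degenerate fixed point, of exponent $\gamma>99/100$. We show that in genus at least two no degeneracy is needed. The conclusion holds for almost every minimal flow with Morse saddles, for almost every translation flow, and for every roof with at most power singularities over almost every interval exchange. On the torus we remove the Diophantine condition: the conclusion holds for every irrational rotation number when $\gamma>1/2$. It also holds for an explicit dense set of rotation numbers for every $\gamma>0$.
\end{abstract}

\section{Introduction}

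Every Bernoulli automorphism has the $K$-property, and Ornstein \cite{Or2} showed that the converse fails. Most later counterexamples are skew products, beginning with those of Feldman \cite{Fe} and Kalikow \cite{Kal}. Smooth ones were found by Katok \cite{Kat} and Rudolph \cite{Ru2} among the maps
\begin{equation}\label{sk}
T(x,y)=(Ax,K_{\vphi(x)}y),
\end{equation}
where $A$ is hyperbolic and $(K_t)$ is a flow. Katok's fibers are not loosely Bernoulli, and Rudolph's have positive entropy. Neither mechanism is available when the fiber is a surface.

Kanigowski, Rodriguez Hertz and Vinhage \cite{KRV} nevertheless obtained examples on $\T^4$. Their fiber is a Kochergin flow \cite{Ko}, that is, a special flow over a rotation by $\alpha$ under a roof with a singularity $|u|^{-\gamma}$. They assume that $\int\vphi\ne0$, that $\gamma>99/100$, and that $|\alpha-p/q|\ge cq^{-2}(\log q)^{-11/10}$. Their proof depends on the strong shear near the fixed point, which therefore has to be degenerate to a very high order.

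Subsequent work on surface fibers concerns cocycles of zero mean and goes in the opposite direction. Dong and Kanigowski \cite{DK} proved that $T$ is then Bernoulli for almost every translation flow, in any genus. Nowak \cite{No} proved the same for Kochergin flows with $\gamma<1/2$ and almost every $\alpha$.

We show that for cocycles of non-zero mean the failure of the Bernoulli property is typical in higher genus, whatever the fixed points are. The results compare as follows.

\begin{center}\small
\begin{tabular}{r|c|c|c|c|c}
 & Genus & Singularity of roof & Base of the flow & $\int\vphi$ & Bernoulli\\ \hline
\cite{KRV} & $1$ & $\gamma>99/100$ & Diophantine & $\ne0$ & No\\ \hline
\cite{DK} & $\ge1$ & none & almost every & $0$ & Yes\\ \hline
\cite{No} & $1$ & $\gamma<1/2$ & almost every & $0$ & Yes\\ \hline
Theorem \ref{thm:genus} & $\ge2$ & none, log or power & almost every & $\ne0$ & No\\ \hline
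Theorem \ref{thm:torus}(a) & $1$ & $\gamma>1/2$ & every irrational & $\ne0$ & No\\ \hline
Theorem \ref{thm:torus}(b) & $1$ & $\gamma>0$ & well approximable & $\ne0$ & No
\end{tabular}
\end{center}

\subsection{Statement of Main Results}

Throughout, $A$ is a hyperbolic automorphism of $\T^2$ and $\vphi:\T^2\to\R$ is H\"older continuous. We assume that $\vphi_0:=\int\vphi\neq0$ and that $\vphi-\vphi_0$ is not of the form $w\circ A-w$ with $w$ continuous. The fiber $(K_t)$ is the special flow over an interval exchange transformation $E$ of $[0,1)$ under a roof $f$ with $\inf f>0$, and $T$ is given by \eqref{sk}.

Let $\mc S\subset[0,1]$ be a finite set containing $0$ and $1$, and let $\dist(u)$ be the distance from $u$ to $\mc S$. For $\gamma\in(0,1)$ we consider two conditions on the roof.
\begin{enumerate}
\item[(H1)] $f$ is $C^1$ outside $\mc S$, and $|f'|\le C\dist^{-1-\gamma}$.
\item[(H2)] $f$ is $C^2$ outside $\mc S$, and $-C\le f''\le C\dist^{-2-\gamma}$. Moreover $f''\ge c\dist^{-2-\gamma}$, with $c>0$, on a one-sided neighbourhood of at least one point of $\mc S$.
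\end{enumerate}
Condition (H1) is only an upper bound. It allows step functions, logarithmic singularities and power singularities. Condition (H2) implies (H1).

\begin{theorem}\label{thm:genus}
Fix an irreducible permutation of genus at least two. For Lebesgue almost every interval exchange $E$ with this permutation the following holds. For every roof satisfying (H1) for some $\gamma<1$, and for all $A$ and $\vphi$ as above, $T$ is $K$ and is not Bernoulli.
\end{theorem}

A minimal locally Hamiltonian flow with non-degenerate saddles and no saddle connections is a special flow over an interval exchange, under a roof with logarithmic singularities. The usual measure class on such flows, given by the periods of the defining closed one-form, corresponds to Lebesgue measure on the lengths of the intervals; see \cite{Ul} and \cite[Section 6.1]{FU}. So we obtain the following.

\begin{corollary}
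Let $\Sigma$ be a closed orientable surface of genus at least two. For almost every minimal locally Hamiltonian flow on $\Sigma$ with non-degenerate saddles, and every smooth $\vphi$ as above, \eqref{sk} is a smooth volume preserving diffeomorphism of $\T^2\times\Sigma$ which is $K$ and not Bernoulli.
\end{corollary}

For an irrational $\alpha$, let $(q_n)$ be the denominators of its convergents.

\begin{theorem}\label{thm:torus}
Let $E$ be the rotation by an irrational $\alpha$ and let $f$ satisfy (H2). Then $T$ is $K$ and is not Bernoulli in each of the following cases:
\begin{enumerate}[(a)]
\item $\gamma>1/2$, with no condition on $\alpha$;
\item $\gamma\in(0,1)$ and $\liminf_n \log q_{n+1}/\log q_n>2-\gamma$.
\end{enumerate}
\end{theorem}

Part (a) contains the main theorem of \cite{KRV}. The local Hamiltonian $(ax+by)(x^2+y^2)^l$ used there has $\gamma=\frac{2l-1}{2l+1}$. Thus $l\ge100$ is replaced by $l\ge2$ in (a) and by $l\ge1$ in (b). Further fixed points, no stronger than the given one, are also allowed.

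\subsection{Some Remarks on the Hypotheses and the Method}

Three hypotheses of Theorem \ref{thm:genus} cannot be dropped.
\begin{itemize}
\item \emph{The genus.} For a constant roof over an irrational rotation, $T$ is a weakly mixing isometric extension of $A$. It is Bernoulli by Rudolph's theorem \cite{Ru1}.
\item \emph{The exceptional set.} A linear flow of irrational slope on a square-tiled surface is uniquely ergodic. Here $T$ is a weakly mixing finite extension of a system of the previous kind, so it is Bernoulli by the same theorem.
\item \emph{The mean.} For $\vphi_0=0$ the conclusion is false by \cite{DK}.
\end{itemize}
We do not decide the case of genus one when $\gamma\le1/2$ and $\alpha$ is not as in (b).

Unlike \cite{KRV}, we do not use the very weak Bernoulli property. We show that if a self-joining of $T$ keeps a slowly rotating phase of the two fiber points synchronized, then it does the same for a much slower phase. Iteration contradicts the hypercontractive inequality for the joining that resamples a small proportion of the letters of a Bernoulli shift.

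Several ideas come from earlier work. The comparison of the shear in the fiber with the fluctuations of the sums of $\vphi$ is from \cite{KRV}. Induction on scales as a way to disprove the Bernoulli property is Kalikow's \cite{Kal}. Hypercontractive joinings near the diagonal appear in Tsirelson's notion of cosiness, see \cite{ST}. Stretching by convexity is Kochergin's \cite{Ko}. Making one orbit slide along another in order to constrain a joining is familiar from \cite{JRS,Ra}.

\subsection{Plan of the paper}

Section \ref{sec:prelim} collects estimates on Birkhoff sums and the facts we need on Rauzy--Veech induction. In Section \ref{sec:noise} we state Theorem \ref{thm:ladder} and deduce Theorems \ref{thm:genus} and \ref{thm:torus} from it. Section \ref{sec:genus} proves Theorem \ref{thm:ladder} in higher genus, assuming Proposition \ref{prop:times}, which is proved in Section \ref{sec:times}. Section \ref{sec:torus} proves it over rotations, assuming Proposition \ref{prop:cells}, which is proved in Section \ref{sec:cells}. The two cases can be read independently. Two essentially classical lemmas are proved in the Appendix.

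\section{Special flows and estimates on Birkhoff sums}\label{sec:prelim}

The letters $C,c$ denote positive constants that may depend on the system and may change from line to line. We write $|B|$ for Lebesgue measure and $\|x\|$ for the distance from $x\in\T$ to $0$. The norm $\|\cdot\|_1$ refers to Lebesgue measure on $[0,1)$.

\subsection{Special flows}

Let $f_m$, $m\in\Z$, be the Birkhoff sums of $f$, so that $f_{m+n}=f_m+f_n\circ E^m$. The flow acts on $M=\{(u,s):0\le s<f(u)\}$ by
\[
K_t(u,s)=(E^mu,\ s+t-f_m(u)),\qquad f_m(u)\le s+t<f_{m+1}(u).
\]
Multiplying $f$ and $\vphi$ by the same constant, we assume $\int f=1$. Replacing $T$ by $T^{-1}$ if necessary, we assume $\vphi_0>0$. Let $\mu$ be Lebesgue measure on $Z=\T^2\times M$.

The next lemma is due to Katok \cite{Kat} for smooth fibers. The Appendix gives a proof that covers all our roofs.

\begin{lemma}\label{lem:K}
If $E$ is ergodic, then $T$ is $K$.
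\end{lemma}

Almost every interval exchange is ergodic \cite{Ve}, so it remains to disprove the Bernoulli property.

For $z=(x,u,s)$ and $N\ge0$ write $T^Nz=(A^Nx,E^{m_N}u,s_N)$, where $m_N=m_N(z)$ is the signed number of crossings of the roof. Since $\vphi$ is bounded and $c\le f\le C\dist^{-\gamma}$,
\begin{equation}\label{dens}
|m_N|\le CN,\qquad \mu(u\in B)\le C|B|^{1-\gamma}.
\end{equation}
We have $f_{m_N}(u)=\vphi_N(x)+s-s_N$, and the variance of $\vphi_N$ is at most $CN$ by exponential decay of correlations. Also $\mu(s>w)\le Cw^{\gamma-1}$ by \eqref{dens}. Hence
\begin{equation}\label{noise}
\mu\big(|f_{m_N}(u)-N\vphi_0|>w\big)\le C\,(Nw^{-2}+w^{\gamma-1}).
\end{equation}

\subsection{Denjoy--Koksma estimates}

Let $E$ be the rotation by $\alpha$. If $q$ is a denominator of $\alpha$, then $q'$ denotes the next one. Recall that $1/(2q')<\|q\alpha\|<1/q'$ and $q_{n+2}\ge2q_n$. The points $j\alpha$, $0\le j<q$, cut the circle into arcs of lengths between $1/(2q)$ and $2/q$. A \emph{cell} is a set
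\[
\mc C(H,x_0)=\{k\alpha+x:\ k\in\Z,\ |k|\le H,\ |x|\le x_0\}\subset\T .
\]

\begin{lemma}\label{lem:DK}
Assume (H1). Let $q$ be a denominator, $n,H\ge1$ and $x_0,w>0$.
\begin{enumerate}[(i)]
\item $\|f_q-q\|_1\le Cq^\gamma$.
\item $\big\|\max_{|m|\le n}|f_m-m|\big\|_1\le C(nq^{\gamma-1}+q)$.
\item The set of $u$ such that $\dist(u+j\alpha)\le x_0$ for some $0\le j<n$ has measure at most $C\min\{nx_0,\ qx_0+n\|q\alpha\|\}$.
\item $\big\|\max_{|k|\le H}|f_n(\cdot+k\alpha)-f_n|\big\|_1\le CH\|n\alpha\|^{1-\gamma}$.
\item The set of $u$ such that $|f_n(u+\delta)-f_n(u)|>w$ for some $\delta\in\mc C(H,x_0)$ has measure at most
\[
\frac Cw\Big(H\|n\alpha\|^{1-\gamma}+(n+H)x_0^{1-\gamma}\Big)+C\min\big\{(n+H)x_0,\ qx_0+(n+H)\|q\alpha\|\big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f1_{\{\dist>1/q\}}$ has variation at most $Cq^\gamma$, and the rest of $f$ has integral at most $Cq^{\gamma-1}$. So (i) follows from the Denjoy--Koksma inequality. For (ii), apply (i) to blocks of length $q$ and use that $f_m$ increases with $m$. For (iii), note that the points $j\alpha$, $0\le j<n$, lie in $q$ arcs of length $n\|q\alpha\|/q$.

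Treating the $2\|x\|$-neighbourhood of $\mc S$ separately, we get $\|f(\cdot+x)-f\|_1\le C\|x\|^{1-\gamma}$. This gives (iv), because $f_n(u+k\alpha)-f_n(u)=f_k(u+n\alpha)-f_k(u)$.

For (v), use (iii) to discard the $u$ with $\dist(u+j\alpha)\le 2x_0$ for some $-H\le j<n+H$. For the other $u$, and for $|k|\le H$, $|x|\le x_0$,
\[
|f_n(u+k\alpha+x)-f_n(u+k\alpha)|\le Cx_0\sum_{-H\le j<n+H}\big(\dist^{-1-\gamma}1_{\{\dist>2x_0\}}\big)(u+j\alpha).
\]
The right side has integral at most $C(n+H)x_0^{1-\gamma}$. Now apply (iv) and Markov's inequality.
\end{proof}

\subsection{Rauzy--Veech induction}\label{sec:RV}

We refer to \cite{Ve,Zo1,AGY} for this material. Let $d$ be the number of intervals. Every Rauzy class contains a \emph{standard} permutation $\pi$ \cite{Rau}: the first letter $\la$ of its top row is last in the bottom row, and the last letter $\lc$ of its top row is first in the bottom row. We call the other letters \emph{middle} letters. The induction is non-singular, and almost every exchange reaches $\pi$ after finitely many steps. Inducing changes neither the special flow nor the validity of (H1). So it suffices to prove Theorem \ref{thm:genus} for a standard $\pi$.

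Let $\Delta$ be the simplex of length vectors $\lambda$. Let $\Omega$ be the antisymmetric matrix for which $\Omega\lambda$ is the vector of translations, and put $\mc H=\Omega\R^d$. Let $\mc T$ be the cone of vectors $\tau$ whose proper partial sums are positive along the top row and negative along the bottom row. For $\tau\in\mc T$ the vector of heights $h=-\Omega\tau\in\mc H$ is positive, and $|\tau|\le C|h|$. Norms of vectors and matrices are sums of the absolute values of the entries.

Fix a loop at $\pi$ in the Rauzy diagram which has a positive matrix $B_*$ and cannot overlap itself. To get one, take any positive loop, and put a longer loop of top moves before it and an equally long loop of bottom moves after it. We stop the induction each time this loop is completed. In the natural extension, this is the first return map to
\[
\mc X=\Delta\times\{\tau\in B_*^{-1}\mc T:\ |h|=1\}.
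\]
Almost every point of $\mc X$ determines positive matrices $B_n\in SL(d,\Z)$, $n\in\Z$, with
\[
\lambda^{(n)}=B_{n+1}\lambda^{(n+1)},\qquad h^{(n+1)}=B_{n+1}^{\mathsf T}h^{(n)}.
\]
Each $B_n$ is a non-negative matrix multiplied on the right by $B_*$. For $n\ge0$, let $I^{(n)}=\bigcup_\lx I^{(n)}_\lx$ be the inducing interval and $R_n=1/|I^{(n)}|$. We use the following facts.
\begin{enumerate}
\item[(R1)] The return map is ergodic for the probability $\bP$ with density proportional to $\langle\lambda,h\rangle^{-d}$, and $\log|B_1|$ is integrable \cite{Ve,Zo1}. The matrices $B_m$ with $m\le0$ depend only on $\tau$, and those with $m\ge1$ only on $\lambda$.
\item[(R2)] Since $B_*$ is positive, this density is bounded above and below. Let $\mc F_n=\sigma(B_m:m\le n)$. Then, given $\mc F_n$, the vector $\lambda^{(n)}/|\lambda^{(n)}|$ has a density bounded above and below. Given $\lambda^{(n)}/|\lambda^{(n)}|$, the vector $h^{(n)}/|h^{(n)}|$ has a bounded density on $\{h\in\mc H:\sum h_\lx=1\}$.
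\item[(R3)] Again by positivity, $R_{n+1}\ge2R_n$, and the heights $h^{(n)}_\lx$ and the return times of $E$ to $I^{(n)}$ lie between $cR_n$ and $CR_n$. The projective image $B_{n+1}\cdots B_{n+k}\Delta$ has Hilbert diameter at most $Ce^{-ck}$. By (R1), $n^{-1}\log R_n$ has a finite positive limit almost surely.
\item[(R4)] The vectors $\omega\in\mc H$ for which $((B_{m+1}\cdots B_0)^{\mathsf T})^{-1}\omega$ decays exponentially as $m\to-\infty$ form a subspace $\mc H^u$, which contains $h$. Almost surely its dimension equals the genus (Forni \cite{Fo}; see also \cite{AV}).
\end{enumerate}

The next lemma is a weak form of Zorich's bound on deviations \cite{Zo2}. It is proved in the Appendix.

\begin{lemma}\label{lem:dev}
For almost every $\lambda$ and every $f$ satisfying (H1) there is $\theta<1$ such that $\big\|\max_{|m|\le N}|f_m-m\int f|\big\|_1\le CN^\theta$ for all $N\ge1$.
\end{lemma}

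\section{Noise joinings and a theorem which implies Theorems \ref{thm:genus} and \ref{thm:torus}}\label{sec:noise}

A \emph{self-joining} of $T$ is a $(T\times T)$-invariant probability on $Z\times Z$ with both marginals equal to $\mu$. Put $\eta_i=e^{-\sqrt i}$.

\begin{definition}
A \emph{lock of order $i$} is a set
\[
L=\{(z,z'):\ \Theta(z')-\Theta(z)\in F\},
\]
where $F\subset\T$ is a union of at most $i^{50}$ closed arcs of length $2\eta_i$, and the \emph{phase} $\Theta:Z\to\T$ satisfies $\mu(\Theta\in I)\le C_0|I|^{1-\gamma}$ for all arcs $I$. Here $C_0$ is a constant depending only on the system. The lock is \emph{centered} if $F=[-\eta_i,\eta_i]$.
\end{definition}

\begin{theorem}\label{thm:ladder}
Under the assumptions of Theorem \ref{thm:genus} or of Theorem \ref{thm:torus}, there are constants $C_0,C$ with the following property. For every large $i_0$ there is a centered lock $L_{i_0}$ of order $i_0$ such that, for every self-joining $\rho$, there are locks $L_i$ of order $i$, for $i>i_0$, with
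\[
\rho(L_i\setminus L_{i+1})\le Ci^{-2}\qquad\text{for all } i\ge i_0 .
\]
\end{theorem}

We first deduce the main results.

\begin{proof}[Proof of Theorems \ref{thm:genus} and \ref{thm:torus}]
Suppose that $T$ is Bernoulli. The fiber has zero entropy, so $T$ has finite entropy. By Ornstein's theorem \cite{Or1} we may identify $T$ with a Bernoulli shift on a finite alphabet.

For $0<\epsilon<1$, obtain $z'$ from $z$ by resampling each letter independently with probability $\epsilon$. The law $\rho_\epsilon$ of $(z,z')$ is a self-joining. The hypercontractive inequality for finite product spaces \cite[Chapter 10]{OD} states that the associated Markov operator has norm one from $L^p$ to $L^2$ for some $p<2$. The exponent depends on $\epsilon$ and on the distribution of one letter, but not on the number of coordinates. Therefore
\begin{equation}\label{hyper}
\rho_\epsilon(U\times V)\le\mu(U)^{1/p}\mu(V)^{1/2}\qquad\text{for all measurable } U,V\subset Z.
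\end{equation}

Consider a lock $L$ of order $i$ and one arc $I$ of its set $F$. Partition $\T$ into arcs $I_a$ with lengths in $[\eta_i/2,\eta_i]$. Put $U_a=\{\Theta\in I_a\}$ and $V_a=\{\Theta\in I_a+I\}$. The sets $V_a$ have bounded overlap, so \eqref{hyper} and the Cauchy--Schwarz inequality give
\[
\sum_a\rho_\epsilon(U_a\times V_a)\le C\max_a\mu(U_a)^{1/p-1/2}.
\]
Summing over the arcs of $F$, we get
\begin{equation}\label{thin}
\rho_\epsilon(L)\le Ci^{50}\eta_i^{(1-\gamma)(1/p-1/2)}.
\end{equation}
For fixed $\epsilon$ this tends to $0$ as $i\to\infty$.

Now choose $i_0$ in Theorem \ref{thm:ladder} with $\sum_{i\ge i_0}Ci^{-2}<1/4$. Approximating the phase of $L_{i_0}$ by functions of finitely many letters, we see that $\rho_\epsilon(L_{i_0})\to1$ as $\epsilon\to0$. Fix $\epsilon$ with $\rho_\epsilon(L_{i_0})>3/4$. Theorem \ref{thm:ladder} gives locks of all orders $i>i_0$ with $\rho_\epsilon(L_i)>1/2$. This contradicts \eqref{thin}.
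\end{proof}

The rest of the paper proves Theorem \ref{thm:ladder}. From now on $i$ is large, and no constant depends on $i$, $i_0$ or $\rho$.

\section{Discussion and proof of Theorem \ref{thm:ladder} in higher genus}\label{sec:genus}

\subsection{Some explanation}

Up to an error of order $N^\theta$ in time, the fiber coordinate of $T^Nz$ follows a translation flow at constant speed. At certain scales this flow is close to a union of two cylinders, and orbits spiral slowly from one cylinder to the other. The position in the spiral is our phase.

Suppose that two points lie in different cylinders at a scale $J$. With each turn one of them slides along the orbit of the other, and this destroys a lock at a much smaller scale $j$. Here the genus matters, since it lets the two circumferences vary independently. So a pair that is locked at scale $j$ is unlikely to lie in different cylinders at any one of many larger scales. On the other hand, a pair that is not locked at scale $J$ lies in different cylinders for a proportion at least $c\eta_{i+1}$ of the time. Hence the pair must be locked at most of these larger scales.

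\subsection{Special times}

Fix $(\lambda,\tau)\in\mc X$. We regard $h$ as a step function on $[0,1)$, and let $(v_t)$ be the special flow over $E$ under $h$. Its phase space is a union of towers with bases $I^{(n)}_\lx$ and heights $h_\lx^{(n)}$. For a point $y$ of this space, let $u_n(y)\in I^{(n)}$ be the base point below $y$, and put
\[
\vt_n(y)=\tfrac32R_nu_n(y)\bmod1 .
\]
For $z=(x,u,s)$ put $y(z)=(u,0)$ and $\Theta_n(z)=\vt_n(y(z))$. By (R3) and \eqref{dens},
\begin{equation}\label{densn}
\mu\big(R_nu_n(y(z))\in B\big)\le C|B|^{1-\gamma}.
\end{equation}
So $\Theta_n$ can serve as the phase of a lock.

Let $\beta_i=e^{-i^{2/3}}$ and $\xi_i=e^{-i^{3/4}}$. A quantity is \emph{negligible} if it is $O(\eta_i^k)$ for every $k$. For example, all positive powers of $\beta_i$, $\xi_i/\beta_i$ and $2^{-i}/\beta_i^{2}$ are negligible.

Fix a middle letter $\lb$ and $\kappa>0$, and put
\begin{align*}
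G_i&=\{n\in\Z:\ (1+\kappa)^{2i}\le n\le(1+\kappa)^{2i+1}\},\\
U_i&=\{\lambda\in\Delta:\ |\lambda_\la-\tfrac13+\beta_i|\le\xi_i,\ |\lambda_\lb-\tfrac13-\beta_i|\le\xi_i,\ |\lambda_\lc-\tfrac13|\le\xi_i\}.
\end{align*}
A time $n\in G_i$ is \emph{special} if $B_{n+1}\cdots B_{n+i}\Delta\subset U_i$. In that case $R_n\lambda^{(n)}\in U_i$. We call the letters other than $\la,\lb,\lc$ \emph{thin}. Their intervals fill a proportion at most $3\xi_i$ of $I^{(n)}$.

Let $n\in G_i$ be special, and rescale $I^{(n)}$ to length one. Since $\pi$ is standard, the induced map translates the intervals $\la$, $\lb$, $\lc$ by $\frac23+\beta_i$, $\beta_i$, $-\frac23$ respectively, up to $O(\xi_i)$. This has two consequences.
\begin{enumerate}
\item[(S1)] A passage through tower $\la$ or $\lb$ increases $\vt_n$ by $\frac32\beta_i+O(\xi_i)$. A passage through tower $\lc$ changes it by $O(\xi_i)$. Tower $\lc$ is never followed by itself.
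\item[(S2)] While $\vt_n\in[C\beta_i,\frac12-C\beta_i]$, the orbit alternates between towers $\la$ and $\lc$. While $\vt_n\in[\frac12+C\beta_i,1-C\beta_i]$, it stays in tower $\lb$.
\end{enumerate}
These are the two cylinders. Their circumferences are $H_1=h^{(n)}_\la+h^{(n)}_\lc$ and $H_2=h^{(n)}_\lb$. Define
\begin{align*}
L(n)&=\{(z,z'):\ \|\Theta_n(z')-\Theta_n(z)\|\le\eta_i\},\\
D(n)&=\{(z,z'):\ \Theta_n(z)\in[\eta_i^2,\tfrac12-\eta_i^2],\ \ \Theta_n(z')\in[\tfrac12+\eta_i^2,1-\eta_i^2]\}.
\end{align*}

Now let $j\in G_i$ and $J\in G_{i+1}$ be special, and let $H_1,H_2$ be the circumferences at time $J$. For a letter $\lx$, consider the function $t\mapsto\vt_j(v_tp_\lx)$ on $[0,h^{(J)}_\lx)$, where $p_\lx$ is the left endpoint of $I_\lx^{(J)}$. Replacing $p_\lx$ by another point of $I^{(J)}_\lx$ changes it by at most $\frac32R_j/R_J$. Let $\Phi_1$ be the $H_1$-periodic function obtained by alternating the functions of $\la$ and $\lc$. Let $\Phi_2$ be the $H_2$-periodic extension of the function of $\lb$. Put
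\[
\sigma_k(j,J)=\frac1{H_2}\Big|\big\{t\in[0,H_2):\ \|\Phi_2(t+kH_1)-\Phi_2(t)\|\le4\eta_i\big\}\Big| .
\]
Given an integer $k_0$, the pair $(j,J)$ is \emph{admissible} if $\sum_{k_0<k\le i^4}\sigma_k(j,J)\le1$.

\subsection{A proposition which implies Theorem \ref{thm:ladder}}

\begin{proposition}\label{prop:times}
There are a middle letter $\lb$ and an integer $k_0$ such that, for every $\kappa>0$ and almost every $(\lambda,\tau)$, the following holds. For all large $i$ there is a non-empty set $\mc J_i\subset G_i$ of special times, at mutual distances at least $i$, such that every $j\in\mc J_i$ forms an admissible pair with at least $\eta_{i+1}^{-2}$ elements of $\mc J_{i+1}$.
\end{proposition}

By Fubini's theorem, for almost every $\lambda$ we can fix $\tau$ so that (R3), Lemma \ref{lem:dev} and Proposition \ref{prop:times} hold, the last for all rational $\kappa$. This defines the full measure set in Theorem \ref{thm:genus}. It does not depend on $f$, $A$ or $\vphi$.

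We have $y(T^Nz)=v_{\ell_N}y(z)$, where $\ell_N=h_{m_N}(u)$ is a Birkhoff sum of $h$. Put $c_0=\vphi_0\int h>0$. Combine \eqref{dens} and \eqref{noise} with Lemma \ref{lem:dev} for $f$ and for $h$. After increasing $\theta<1$, Markov's inequality gives
\[
\mu\big(|\ell_N-c_0N|>W^\theta\big)\le CW^{-c}\qquad(0\le N\le W).
\]
Fix a rational $\kappa>0$ with $(1+\kappa)^3\theta<1$, and let $W_i=\beta_{i+1}^{-2}\max_{J\in G_{i+1}}R_J$. By (R3), $W_i^\theta+c_0\le R_n$ for all $n\in G_i\cup G_{i+1}$.

If such an $n$ is special, then by (S1) the function $\vt_n$ changes by at most $C\beta_i$ in time $R_n$, unless a thin tower is met. By \eqref{densn} and the invariance of $\mu$, the probability that one is met within time $R_n$ of $y(T^Nz)$ is negligible. So for each special $n\in G_i\cup G_{i+1}$ and each $0\le t\le c_0W_i$,
\begin{equation}\label{sample}
\big\|\Theta_n(T^{\lfloor t/c_0\rfloor}z)-\vt_n(v_ty(z))\big\|\le C\beta_i\quad\text{outside a set of negligible measure.}
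\end{equation}

Fix a self-joining $\rho$ and a special $J\in G_{i+1}$. A set $\mc N\subset Z\times Z$ is \emph{$J$-stable} if $\rho(\mc N\triangle(T\times T)^{-N}\mc N)$ is negligible, uniformly for $0\le N\le\beta_{i+1}^{-2}R_J$.

\begin{lemma}\label{lem:slide}
If $(j,J)$ is admissible and $\mc N$ is $J$-stable, then, up to a negligible error,
\[
\rho\big(\mc N\cap D(J)\cap L(j)\big)\le Ci^{-2}\rho\big(\mc N\cap D(J)\big).
\]
\end{lemma}

\begin{lemma}\label{lem:split}
If $\mc N$ is $J$-stable, then, up to a negligible error,
\[
\rho\big(\mc N\cap D(J)\big)\ge c\,\eta_{i+1}\,\rho\big(\mc N\setminus L(J)\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:ladder} in higher genus]
Start with $L_{i_0}=L(j)$ for any $j\in\mc J_{i_0}$. It suffices to show that for each $j\in\mc J_i$ there is $J\in\mc J_{i+1}$ with $\rho(L(j)\setminus L(J))\le Ci^{-2}$.

Let $r_0=\lceil\eta_{i+1}^{-2}\rceil$. Choose $J_1>\dots>J_{r_0}$ in $\mc J_{i+1}$, all forming admissible pairs with $j$. Let $\mc N_r$ be the complement of $D(J_1)\cup\dots\cup D(J_{r-1})$.

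The set $\mc N_r$ is $J_r$-stable. This is trivial for $r=1$. For $r>1$, the phases $\Theta_{J_1},\dots,\Theta_{J_{r-1}}$ take the same values at $z$ and at $T^Nz$ unless $E^mu\in I^{(J_{r-1})}$ for some $|m|\le CN$. For $1\le N\le\beta_{i+1}^{-2}R_{J_r}$ these $u$ have measure at most $CN/R_{J_{r-1}}\le C2^{-i}\beta_{i+1}^{-2}$, and \eqref{dens} applies.

The sets $\mc N_r\cap D(J_r)$, $r\le r_0$, partition the complement of $\mc N_{r_0+1}$. Summing Lemma \ref{lem:slide} over $r$ gives
\[
\rho\big(L(j)\setminus\mc N_{r_0+1}\big)\le Ci^{-2}.
\]
Summing Lemma \ref{lem:split} over $r$ gives
\[
c\,\eta_{i+1}\sum_{r\le r_0}\rho\big(\mc N_{r_0+1}\setminus L(J_r)\big)\le2 .
\]
So some $r$ satisfies $\rho(\mc N_{r_0+1}\setminus L(J_r))\le C\eta_{i+1}$. Take $J=J_r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slide}]
Let $V=i^4$. Fix $s,s'\in\R$. For $t\in[0,H_1)$, let $n(t)$ be the number of $0\le k<V$ with
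\[
\|\Phi_1(t+kH_1+s)-\Phi_2(t+kH_1+s')\|\le2\eta_i .
\]
The first term does not depend on $k$. So if $k$ and $k'$ are both counted, the two values of $\Phi_2$ are within $4\eta_i$. Since $H_1$ and $H_2$ are comparable,
\[
\frac1{H_1}\int_0^{H_1}n(t)^2\,dt\le V+CV\sum_{k=1}^V\sigma_k(j,J)\le CV .
\]
Hence the proportion of $t\in[0,VH_1)$ satisfying
\begin{equation}\label{coinc}
\|\Phi_1(t+s)-\Phi_2(t+s')\|\le2\eta_i
\end{equation}
is at most $CV^{-1/2}=Ci^{-2}$, whatever $s$ and $s'$ are.

Let $(z,z')\in D(J)$. Since $V\beta_{i+1}$ is negligible, (S1) and (S2) show that $y(z)$ and $y(z')$ stay in their cylinders up to time $VH_1$. So there are $s,s'$ such that on this time interval
\[
\vt_j(v_ty(z))=\Phi_1(t+s)+O(R_j/R_J),\qquad \vt_j(v_ty(z'))=\Phi_2(t+s')+O(R_j/R_J).
\]
Put $N=\lfloor t/c_0\rfloor$. By \eqref{sample}, outside a negligible set, $(T^Nz,T^Nz')\in L(j)$ implies \eqref{coinc}.

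By \eqref{sample}, (S1) and \eqref{densn}, we also have $\|\Theta_J\circ T^N-\Theta_J\|\le CV\beta_i$ outside a negligible set. Using \eqref{densn} again, we see that $\mc N\cap D(J)$ is $(T\times T)^N$-invariant up to a negligible set. So, up to a negligible error, $\rho(\mc N\cap D(J)\cap L(j))$ is at most the measure of the set of pairs in $\mc N\cap D(J)$ that satisfy \eqref{coinc} at time $t$. Average over $t\in[0,VH_1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Write $\eta=\eta_{i+1}$ and $\beta=\beta_{i+1}$. Let $b=H_1/(H_1+H_2)\in[c,1-c]$ and $\Pi=(H_1+H_2)/(3\beta)$. Let $\chi$ be the homeomorphism of $\T$ that maps $[0,\frac12]$ and $[\frac12,1]$ affinely onto $[0,b]$ and $[b,1]$.

By (S1) and (S2), a turn in the first cylinder takes time $H_1$ and advances $\chi\circ\vt_J$ by $H_1/\Pi+O(\xi_{i+1})$. The same holds for the second cylinder with $H_2$. Each transition between the cylinders takes a bounded number of passages. So if the orbit of $y$ meets no thin tower up to time $\Pi$, then
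\[
\chi(\vt_J(v_ty))=\chi(\vt_J(y))+t/\Pi+O(\beta)\qquad(0\le t\le\Pi).
\]
By \eqref{densn}, this applies to $y(z)$ and $y(z')$ outside a negligible set.

If $(z,z')\notin L(J)$, the two initial values of $\chi\circ\vt_J$ are at distance at least $c\eta$. Under a full common rotation, the first lies in $[0,b]$ and the second in $[b,1]$ for a proportion at least $c\eta$ of the time. Discarding a proportion $O(\eta^2)$, we get
\[
\vt_J(v_ty(z))\in[2\eta^2,\tfrac12-2\eta^2],\qquad\vt_J(v_ty(z'))\in[\tfrac12+2\eta^2,1-2\eta^2]
\]
for a proportion at least $c\eta$ of $t\in[0,\Pi]$. For such $t$ and $N=\lfloor t/c_0\rfloor$, the estimate in \eqref{sample} for $z$ and $z'$ gives $(T^Nz,T^Nz')\in D(J)$. Integrate over $\mc N\setminus L(J)$, average over $t$, and use the stability of $\mc N$ and the invariance of $\rho$.
\end{proof}

\section{Construction of the sets $\mc J_i$, proof of Proposition \ref{prop:times}}\label{sec:times}

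The skew product plays no role in this section, and probabilities refer to $\bP$.

\subsection{Good times}

Given a middle letter $\lb$ and $C_1>0$, call $n$ \emph{good} if there are vectors $\omega^{(m)}\in\mc H$, $m\le n$, with $\omega^{(m+1)}=B_{m+1}^{\mathsf T}\omega^{(m)}$ and
\begin{equation}\label{good}
\omega^{(n)}_\la+\omega^{(n)}_\lc=1,\qquad\omega^{(n)}_\lb=0,\qquad|B_{m+1}|\,|\omega^{(m)}|\le C_1e^{-(n-m)/C_1}\quad(m<n).
\end{equation}
This event is $\mc F_n$-measurable. The next lemma is the only place where the assumption on the genus is used.

\begin{lemma}\label{lem:good}
For some $\lb$ and $C_1$, the time $0$ is good with positive probability.
\end{lemma}

\begin{proof}
By (R4), almost surely $\mc H^u$ contains a vector $\omega\ne0$ with $\omega_\la+\omega_\lc=0$. If all its middle coordinates vanished, it would be a multiple of an integer vector. This is impossible, because the images of a non-zero integer vector under $SL(d,\Z)$ cannot tend to zero. So $\omega_\lb\ne0$ for some middle letter $\lb$.

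The vector $h-(h_\lb/\omega_\lb)\omega$ lies in $\mc H^u$. Its $\lb$-coordinate is zero, and the sum of its $\la$- and $\lc$-coordinates is $h_\la+h_\lc>0$. By (R1), $|B_m|$ grows subexponentially. So a multiple of this vector satisfies \eqref{good} for some integer $C_1$. There are only countably many pairs $(\lb,C_1)$.
\end{proof}

Fix such $\lb$ and $C_1$. Let $j\in G_i$ and $J\in G_{i+1}$. The tower $\lb$ at time $J$ passes through a sequence of towers of time $j$. Let $(w_m)_{m\in\Z}$ be the periodic extension of this sequence of letters, and let $p$ be the length of the sequence. Let $\mathbf n(l,m)\in\Z^d$ count the letters in $w_l\dots w_{m-1}$. Let $\mathbf n_1$ be the sum of the columns $\la$ and $\lc$ of $B_{j+1}\cdots B_J$, so that $H_1=\langle\mathbf n_1,h^{(j)}\rangle$. For $e\in\R^d$ put
\[
|e|_*=\sup\{|\langle e,\omega\rangle|:\ \omega\in\mc H,\ |\omega|\le1\}.
\]
We call $(j,J)$ \emph{separated} if
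\[
|\mathbf n(l,m)-k\mathbf n_1|_*\ge1/\beta_i\qquad\text{for all } l\le m\text{ and all } k>k_0 .
\]
This property depends only on $B_{j+1},\dots,B_J$ and the corresponding Rauzy path, hence only on $\lambda^{(j)}/|\lambda^{(j)}|$.

\begin{lemma}\label{lem:sep}
There is $k_0$, depending only on $C_1$, such that for large $i$ every pair $(j,J)\in G_i\times G_{i+1}$ with $J$ good is separated.
\end{lemma}

\begin{proof}
Take the vectors in \eqref{good} for $n=J$. Then $\langle\mathbf n_1,\omega^{(j)}\rangle=1$ and $\langle\mathbf n(0,p),\omega^{(j)}\rangle=0$. An initial part of a tower of time $J$ is a concatenation of full towers of times $m\in[j,J)$, with at most $|B_{m+1}|$ towers of time $m$. Hence, for all $l\le l'$,
\[
|\langle\mathbf n(l,l'),\omega^{(j)}\rangle|\le2\sum_{j\le m<J}|B_{m+1}|\,|\omega^{(m)}|\le C_2,
\]
where $C_2$ depends only on $C_1$. Take $k_0=\lceil C_2\rceil$. For $k>k_0$ we get $|\langle\mathbf n(l,l')-k\mathbf n_1,\omega^{(j)}\rangle|\ge1$. Finally $|\omega^{(j)}|\le C_1e^{-(J-j)/C_1}\le\beta_i$, since $J-j$ is exponentially large in $i$.
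\end{proof}

\subsection{Averaging over the heights}

\begin{lemma}\label{lem:avg}
On the event that $j\in G_i$ and $J\in G_{i+1}$ are special and separated,
\[
\bE\big[\sigma_k(j,J)\ \big|\ \lambda^{(j)}/|\lambda^{(j)}|\big]\le C\eta_i\qquad\text{for all } k>k_0 .
\]
\end{lemma}

\begin{proof}
We drop the index $i$. The conditioning fixes the word $(w_m)$ and the successive values $\phi_m$ of the step function $\Phi_2$. Only the lengths of the steps are random. Since $\sigma_k$ does not change when time is rescaled, we may take these lengths to be $h_{w_m}$, where now $h=h^{(j)}/|h^{(j)}|$. This vector lies in $\mc K=\{h\in\mc H:|h|=1,\ \min h_\lx\ge c\}$. By (R2), $h$ multiplied by an independent uniform number in $[1,2]$ has a bounded density on a bounded subset of $\mc H$. Therefore, conditionally,
\begin{equation}\label{slab}
\bP\big(|\langle e,h\rangle|\le1\big)\le C/|e|_* .
\end{equation}

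Call $m$ \emph{clean} if no letter $w_{m'}$ with $|m'-m|\le1/\beta$ is thin. The thin letters in one period correspond to disjoint translates of $I^{(J)}_\lb$ inside the thin intervals of $I^{(j)}$. Both times are special, so there are at most $C\xi R_J/R_j\le C\xi p$ of them. Hence, for every $h$, the steps that are not clean occupy a proportion at most $C\xi/\beta$ of the time.

Fix $0\le l<p$, and let $\mc A_l$ be the set of clean $m\ge l$ with $\|\phi_m-\phi_l\|\le4\eta$. The sequence $(\phi_m)$ obeys (S1), since the extra error $O(R_j/R_J)$ at the end of a period is $O(\xi)$. So any $\lfloor1/\beta\rfloor$ consecutive integers contain at most $C\eta/\beta$ elements of $\mc A_l$.

Put $e_{l,m}=\mathbf n(l,m)-k\mathbf n_1$. If $t$ lies in step $l$ and $t+kH_1$ lies in step $m$, then $|\langle e_{l,m},h\rangle|\le1$. Thus
\begin{equation}\label{sig}
\sigma_k(j,J)\le\frac{C\xi}\beta+\frac Cp\sum_{0\le l<p}\ \sum_{m\in\mc A_l}1_{\{|\langle e_{l,m},h\rangle|\le1\}}.
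\end{equation}
For fixed $l$, let $m_0\ge l$ minimize $|e_{l,m}|_*$, and call the minimum $\Lambda$. By separation, $\Lambda\ge1/\beta$. If $|\langle e_{l,m},h\rangle|\le1$ for some $h\in\mc K$, then
\[
c|m-m_0|\le|\langle e_{l,m}-e_{l,m_0},h\rangle|\le1+\Lambda .
\]
So only indices in an interval of length $C\Lambda$ can contribute to the inner sum in \eqref{sig}. At most $C\eta\Lambda$ of them belong to $\mc A_l$. By \eqref{slab}, each contributes with probability at most $C/\Lambda$. So the inner sum has expectation at most $C\eta$.
\end{proof}

\subsection{Choice of the times}

\begin{proof}[Proof of Proposition \ref{prop:times}]
Let $p_i=\xi_i^{d-1}$. The simplices $B_{n+1}\cdots B_{n+i}\Delta$ have diameter $o(\xi_i)$. So by (R2) the event $B_{n+1}\cdots B_{n+i}\Delta\subset U_i$ has conditional probability between $cp_i$ and $Cp_i$, given $\mc F_n$. It is $\mc F_{n+i}$-measurable.

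Let $n_1$ be the first good time that is at least $\min G_i$, and let $n_{r+1}$ be the first good time that is at least $n_r+i$. These are stopping times. By Lemma \ref{lem:good} and the ergodic theorem, almost surely for large $i$, the first $r_i=\lfloor c\,\#G_i/i\rfloor$ of them lie in $G_i$.

Let $X_r$ be the indicator of the above event at $n=n_r$. The variables $X_r-\bE[X_r\mid\mc F_{n_r}]$ are bounded and orthogonal. So, for a small $c>0$, Chebyshev's inequality gives
\[
\bP\Big(\sum_{r\le r_i}X_r<cp_ir_i\Big)\le\frac C{p_i^2r_i}.
\]
This is summable, because $r_i$ grows exponentially. Thus, almost surely for large $i$, there is a set $\mc J_i'\subset G_i$ of good special times, at mutual distances at least $i$, with
\[
\#\mc J_i'\ge c\,p_i\,\#G_i/i\ge2\eta_i^{-2}.
\]

Let $Y_i$ be the number of pairs of special times in $G_i\times G_{i+1}$ that are separated and not admissible. A given pair consists of special times with probability at most $Cp_ip_{i+1}$. By Lemma \ref{lem:avg} and Markov's inequality,
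\[
\bE Y_i\le Ci^4\eta_i\,p_ip_{i+1}\,\#G_i\,\#G_{i+1}.
\]
By the Borel--Cantelli lemma, almost surely for large $i$,
\[
Y_i\le\eta_i^{1/2}p_ip_{i+1}\,\#G_i\,\#G_{i+1}\le\tfrac1{16}\,\#\mc J_i'\,\#\mc J'_{i+1}.
\]
By Lemma \ref{lem:sep}, at most one sixteenth of the pairs in $\mc J_i'\times\mc J_{i+1}'$ then fail to be admissible.

Let $\mc J_i$ consist of the $j\in\mc J_i'$ that form admissible pairs with at least three quarters of $\mc J'_{i+1}$. Then $\#\mc J_i\ge\frac34\#\mc J_i'$ for all large $i$. So each $j\in\mc J_i$ forms admissible pairs with at least $\frac12\#\mc J_{i+1}'\ge\eta_{i+1}^{-2}$ elements of $\mc J_{i+1}$.
\end{proof}

This completes the proof of Theorem \ref{thm:genus}.

\section{Discussion and proof of Theorem \ref{thm:ladder} over rotations}\label{sec:torus}

\subsection{Some explanation}

Now $E$ is the rotation by $\alpha$ and $f$ satisfies (H2). The phases are $\Theta(z)=Qu$ with $Q\in\Z\setminus\{0\}$, and the \emph{period} of such a lock is $P=1/\|Q\alpha\|$. Changing the signs of $Q$ and $F$ if necessary, we assume $Q\alpha\equiv1/P\pmod1$.

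If a lock holds at two times that are $n$ crossings apart, then it restricts $f_n(u')-f_n(u)$ modulo $P$. For a general displacement $\delta=u'-u$ this is a difference of two convex functions, over which we have little control. We therefore compare two nearby displacements, to which convexity does apply. This confines $\delta$ to a small number of very thin cells. We do not need to know where these cells are, since Dirichlet's theorem provides a frequency that maps all of them close to zero.

\subsection{A proposition which implies Theorem \ref{thm:ladder}}

Put $\eta=\eta_i$, $\Lambda=i^{18}$ and $\zeta=i^{-36}$. A positive quantity is \emph{moderate} if it is at most $\exp(e^{C\sqrt i})$, and \emph{huge} if it is at least $\exp(e^{ci})$. A positive power of a huge quantity, divided by a moderate one, is huge. A set is \emph{rare} if its measure is $O(\eta^c)$. By \eqref{dens}, a rare set of $u$ gives a rare set of $z$.

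We consider locks of order $i$ whose period $P$ satisfies:
\begin{equation}\label{star}
\text{there is a denominator } q_*\text{ such that } q_*\text{ and } P/q_*\text{ are huge.}
\end{equation}

\begin{definition}
A \emph{frame} for $P$ consists of denominators $H$ and $\bar q$, numbers $0<\delta_-<\delta_+$, a cell $\mc C=\mc C(H_0,x_0)$ with $x_0\ge1/\bar q$, and a finite set $\mc D$ of positive integers. Put $W=\Lambda\sum_{n\in\mc D}n$, and let $\mc R$ be the set of non-negative integers $\sum_{n\in\mc D}l_nn$ with $l_n\in\Z$, $|l_n|<\Lambda$. We require the following.
\begin{enumerate}
\item[(F1)] $W\le\bar q$, the ratio $P^2/W$ is huge, and $\|f_n-n\|_1/P$ is moderate for $n\in\mc R$.
\item[(F2)] For each $n\in\mc R$, outside a rare set of $u$, we have $|f_n(u+\delta)-f_n(u)|\le\eta P$ for all $\delta\in\mc C$.
\item[(F3)] For each integer $0\le t\le2\bar q$, outside a rare set of $z$, we have $(m_{\lfloor t/\vphi_0\rfloor}-t)\alpha\in\mc C$.
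\item[(F4)] For each $\delta'\in[\delta_-,\delta_+]$ there are a huge denominator $q$ and a multiple $n=lq\in\mc D$ with
\[
q\delta'\le\zeta,\qquad\delta'nq^\gamma\ge P,\qquad H(\Lambda\|n\alpha\|)^{1-\gamma}\le\zeta\eta P,
\]
and such that $l=1$ or $n\|q\alpha\|\le\zeta$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:cells}
Let $L$ be a lock of order $i$ with phase $Qu$. Suppose that its period satisfies \eqref{star} and has a frame. Then there are $\delta_1,\dots,\delta_J\in\T$, with $J\le2i^4\lceil2/(H\delta_+)\rceil$, such that for every self-joining $\rho$,
\[
\rho\Big(L\cap\Big\{u'-u\notin\bigcup_{r\le J}\big(\delta_r+\mc C(H+2H_0,\ \delta_-+2x_0)\big)\Big\}\Big)\le Ci^{-2}.
\]
\end{proposition}

We now build frames in two complementary situations. To check (F3) we use the following consequence of \eqref{dens}, \eqref{noise} and Lemma \ref{lem:DK}(ii). For any denominator $q$, any $0\le t\le2\bar q$ and any $w\ge3\vphi_0$,
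\begin{equation}\label{drift}
\mu\big(|m_{\lfloor t/\vphi_0\rfloor}-t|>w\big)\le\frac{C\bar q}{w^2}+C\Big(\frac{\bar q\,q^{\gamma-1}+q}w\Big)^{1-\gamma}.
\end{equation}

\subsection{A large partial quotient}

Let $b=20/(1-\gamma)$. For a denominator $q$ put $Y(q)=\eta^{-3}+q^\gamma/P$.

\begin{lemma}\label{lem:liou}
Let $L$ be a lock of order $i$ with phase $Qu$ satisfying \eqref{star}. Let $q$ be a denominator such that $Y(q)$ is moderate, $q$ and $P/q^{1-\gamma}$ are huge, and
\begin{equation}\label{large}
q'q^{\gamma-1}\ge Y(q)^bP .
\end{equation}
Then there is a lock $L'$ of order $i+1$ with phase $qu$ such that $\rho(L\setminus L')\le Ci^{-2}$.
\end{lemma}

\begin{proof}
Write $Y=Y(q)$, $\varepsilon=Y^{-b/2}$ and $l=\lceil\eta^{-2}P/q^\gamma\rceil$. Then $\Lambda\le Y$, $\zeta\eta\ge1/Y$, $\varepsilon^{1-\gamma}=Y^{-10}$, and
\[
\eta^{-2}P\le lq^\gamma\le YP,\qquad\Lambda lq/q'\le Y^{2-b}\le\varepsilon/Y .
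\]
We take
\[
H=q,\quad\bar q=q',\quad\delta_-=\eta^2/q,\quad\delta_+=\zeta/q,\quad\mc C=\mc C(q,\varepsilon/q),\quad\mc D=\{lq\}.
\]
Every $n\in\mc R$ is a multiple of $q$ with $n\le W=\Lambda lq$ and $\|n\alpha\|\le\varepsilon/q$.

We have $W\le q'$ and $W\le Y^2Pq^{1-\gamma}$. Lemma \ref{lem:DK}(i) gives $\|f_n-n\|_1\le CY^2P$. So (F1) holds. In Lemma \ref{lem:DK}(v) with $w=\eta P$, the first term is at most $C\Lambda lq^\gamma\varepsilon^{1-\gamma}/(\eta P)\le CY^{-7}$, and the second is at most $C\varepsilon$. So (F2) holds.

By \eqref{drift}, the inequality $|m_{\lfloor t/\vphi_0\rfloor}-t|\le\varepsilon q'$ holds outside a rare set. Division by $q$ with remainder shows that $k\alpha\in\mc C$ whenever $|k|\le\varepsilon q'$. So (F3) holds. Finally (F4) holds with $n=lq$, since $n\|q\alpha\|\le\varepsilon\le\zeta$ and
\[
\delta_-nq^\gamma=\eta^2lq^\gamma\ge P,\qquad H(\Lambda\|n\alpha\|)^{1-\gamma}\le q^\gamma Y^{-10}\le Y^{-9}P .
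\]

Proposition \ref{prop:cells} gives at most $4i^{40}$ translates of a cell. Multiplication by $q$ maps each of them into an arc of radius $3q/q'+\eta^2+2\varepsilon\le\eta_{i+1}$. These arcs define $L'$.
\end{proof}

\subsection{No large partial quotient}

Let $\gamma>1/2$. Put $S=P^{1/\gamma}$, $a=2b+1$, and
\begin{gather*}
Y_0=\eta^{-3},\qquad Y_1=Y_0^{(a+1)/(1-\gamma)},\qquad Y_2=Y_1\lceil2/\eta_{i+1}\rceil^{\lceil Y_1^a\rceil},\\
Y_3=Y_2^{a(a+1)},\qquad Y_4=Y_3^{3/(1-\gamma)}.
\end{gather*}
These numbers are moderate and depend only on $i$ and $\gamma$.

\begin{lemma}\label{lem:dioph}
Let $L$ be a lock of order $i$ with phase $Qu$ satisfying \eqref{star}. Suppose that \eqref{large} fails for every denominator $q$ with $q\le Y_4S$ and $q'\ge S$. Then there is a centered lock $L'$ of order $i+1$, with a phase $Q'u$, such that $\rho(L\setminus L')\le Ci^{-2}$. Its period $P'$ is at least $S$, and some denominator lies in $[P'/2,Y_2P']$.
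\end{lemma}

\begin{proof}
Let $Y_0\le Y\le Y_4$, and choose $q$ with $q\le YS<q'$. Then $Y(q)\le2Y$, so the failure of \eqref{large} gives
\begin{equation}\label{dense}
YS<q'\le(2Y)^bP(YS)^{1-\gamma}\le Y^aS .
\end{equation}
Thus we may choose denominators
\[
H\in(Y_0S,Y_0^aS],\qquad\hat q\in(Y_2S,Y_2^aS],\qquad\bar q\in(Y_4S,Y_4^aS].
\]
Put
\[
\delta_+=\frac\zeta{Y_1^aS},\qquad\delta_-=\frac1{Y_2^{a+1}S},\qquad\mc C=\mc C(S/Y_4,1/\bar q).
\]
Let $\mc D$ consist of the numbers $n(q)=q\max\{1,\lfloor\zeta q'/q\rfloor\}$, where $q$ runs over the denominators in $(Y_1S,Y_2^{a+1}S]$. By \eqref{dense},
\[
\zeta q'/2\le n(q)\le q'\le Y_3S,\qquad\|n(q)\alpha\|\le1/q .
\]
Denominators grow geometrically, so $W\le Y_3^2S\le\bar q$, and $\|n\alpha\|\le1/S$ for all $n\in\mc R$.

By Lemma \ref{lem:DK}(i), $\|f_n-n\|_1\le CWS^{\gamma-1}\le CY_3^2P$ for $n\in\mc R$. Also $P^2/W\ge P^{2-1/\gamma}/Y_3^2$ is huge, because $\gamma>1/2$. This is (F1). Lemma \ref{lem:DK}(v) bounds the exceptional measure in (F2) by $C/(\eta Y_3)$. Property (F3) follows from \eqref{drift} with $q=q_*$ and $w=S/Y_4$.

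For (F4), let $q$ be the largest denominator not exceeding $\zeta/\delta'$. By \eqref{dense} it lies in $(Y_1S,Y_2^{a+1}S]$. Take $n=n(q)$. Then $n=q$ or $n\|q\alpha\|\le\zeta$, and
\[
\delta'nq^\gamma\ge\tfrac12\zeta^2Y_1^\gamma P\ge P,\qquad H(\Lambda/q)^{1-\gamma}\le\Lambda P/Y_0\le\zeta\eta P .
\]

Proposition \ref{prop:cells} now gives points $\delta_1,\dots,\delta_J$ with $J\le Y_1^a$, and a cell contained in $\mc C(3H,3\delta_-)$. By Dirichlet's theorem there is $1\le k\le Y_2/Y_1$ with $\|k\hat q\delta_r\|\le\eta_{i+1}/2$ for all $r$. For $\delta\in\mc C(3H,3\delta_-)$,
\[
\|k\hat q\delta\|\le\frac{Y_2}{Y_1}\Big(\frac{3H}{\hat q}+3\hat q\delta_-\Big)\le\frac{6Y_0^a}{Y_1}\le\frac{\eta_{i+1}}2 .
\]
So the centered lock with $Q'=k\hat q$ satisfies the required estimate. Its period lies between $\hat q'/k$ and $2\hat q'/k$, which gives the last two assertions.
\end{proof}

\subsection{The induction}

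\begin{proof}[Proof of Theorem \ref{thm:ladder} over rotations]
In case (b), there is $\nu>2-\gamma$ with $q_{n+1}\ge q_n^\nu$ for large $n$. We use the phase $q_iu$ at step $i$, starting with a centered lock. Then $q_{i+1}<P<2q_{i+1}$, and \eqref{star} holds with $q_*=q_i$. For $q=q_{i+1}$ we have $Y(q)\le\eta^{-3}+1$. The quantities $P/q^{1-\gamma}\ge q^\gamma$ and $q'q^{\gamma-1}/P\ge\frac12q^{\nu-2+\gamma}$ are huge. So Lemma \ref{lem:liou} applies at every step.

In case (a) we construct locks whose periods $P_i$ have three properties: they satisfy \eqref{star}, they are at least $\exp(\gamma^{-i})$, and some denominator lies in $[P_i/2,Y_2P_i]$. For $L_{i_0}$ take a centered lock for which $Q$ is a sufficiently large denominator.

Given $L_i$, suppose first that \eqref{large} holds for some $q\le Y_4S$ with $q'\ge S$. Then $Y(q)$ is moderate, $q\ge q_*$ is huge, and $P_i/q^{1-\gamma}\ge P_i^{2-1/\gamma}/Y_4$ is huge. So Lemma \ref{lem:liou} applies, and the new period lies between $q'$ and $2q'$. If there is no such $q$, Lemma \ref{lem:dioph} applies.

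In both cases $P_{i+1}\ge P_i^{1/\gamma}$, and the last two properties persist. For \eqref{star} at step $i+1$, take $q_*\in[P_i/2,Y_2P_i]$. Then $q_*$ and $P_{i+1}/q_*\ge P_i^{1/\gamma-1}/Y_2$ are huge, with constants depending only on $\gamma$.
\end{proof}

\section{Stretching of Birkhoff sums, proof of Proposition \ref{prop:cells}}\label{sec:cells}

Put $\psi_n=f_n/P\bmod1$ and $X_n(v,\delta)=\psi_n(v+\delta)-\psi_n(v)$. The cocycle identity gives
\begin{equation}\label{coc}
X_t(v,\delta)-X_{t'}(v,\delta)=X_{t-t'}(v+t'\alpha,\delta).
\end{equation}
The proposition follows from two lemmas.

\begin{lemma}\label{lem:eigen}
Let $n\in\mc R$, and let $N\ge0$ satisfy $|N\vphi_0-n|\le\vphi_0$. Then, outside a rare set of $z$,
\[
\big\|\Theta(T^Nz)-\Theta(z)-2n/P+\psi_n(u)\big\|\le\eta .
\]
\end{lemma}

\begin{lemma}\label{lem:stretch}
Let $\delta=k\alpha+\delta'$ with $|k|\le H$ and $\delta'\in[\delta_-,\delta_+]$, and let $n$ be given by (F4). Let $F^*$ be a union of at most $i^{400}$ arcs of length at most $C\eta$. Then
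\[
|\{v:\ X_{jn}(v,\delta)\in F^*\}|\le C/\Lambda\qquad\text{for } 0<j<\Lambda .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:cells}]
Let $t=\sum_{n\in\mc D}l_nn$, where the $l_n$ are independent and uniform in $\{0,\dots,\Lambda-1\}$. Let $t'$ be an independent copy of $t$, and let $v$ be uniform in $\T$ and independent of both. Put $F'=F-F+[-6\eta,6\eta]$, and define
\[
\mc A_\delta=\{X_t(v,\delta)-X_{t'}(v,\delta)\in F'\},\qquad\Gamma=\{\delta\in\T:\ \Pr(\mc A_\delta)\ge i^{-4}\}.
\]

\emph{Step 1: $\Gamma$ is covered by few cells.} Suppose that $\delta=\delta^{(1)}-\delta^{(2)}$ has the form in Lemma \ref{lem:stretch}, and let $n$ be as there. On $\mc A_{\delta^{(1)}}\cap\mc A_{\delta^{(2)}}$ we have
\[
X_t(v+\delta^{(2)},\delta)-X_{t'}(v+\delta^{(2)},\delta)\in F'-F' .
\]
Obtain $t''$ from $t$ by resampling the coordinate $l_n$, and put $F^*=(F'-F')-(F'-F')$. The Cauchy--Schwarz inequality gives
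\[
\Pr(\mc A_{\delta^{(1)}}\cap\mc A_{\delta^{(2)}})^2\le\Pr\big(X_t(v,\delta)-X_{t''}(v,\delta)\in F^*\big).
\]
Here $t=t''$ with probability $1/\Lambda$. Otherwise \eqref{coc} and Lemma \ref{lem:stretch} apply, since $F^*$ is symmetric. So $\Pr(\mc A_{\delta^{(1)}}\cap\mc A_{\delta^{(2)}})\le Ci^{-9}$.

The circle is covered by $\lceil2/(H\delta_+)\rceil$ translates of $\{k\alpha+x:0\le k<H,\ 0\le x\le\delta_+\}$. Suppose that one translate contained $2i^4$ points of $\Gamma$ whose coordinates $x$ are $\delta_-$-separated. Then the union of their events $\mc A_\delta$ would have probability at least $2-Ci^8i^{-9}>1$, which is absurd. Taking a maximal separated family in each translate, we obtain
\[
\Gamma\subset\bigcup_{r\le J}\big(\delta_r+\mc C(H,\delta_-)\big),\qquad J\le2i^4\lceil2/(H\delta_+)\rceil .
\]

\emph{Step 2: locked pairs have their displacement near $\Gamma$.} Let $(z,z')$ have law $\rho$, and put $\delta=u'-u$. For an integer $r\ge0$ write $z_r=T^{\lfloor r/\vphi_0\rfloor}z$, and similarly for $z'$. Let $\sigma$ be uniform in $\{0,\dots,\bar q-1\}$ and let $x$ be uniform in $[0,1/(2\bar q)]$. We take $(z,z')$, $\sigma$, $x$, $t$ and $t'$ independent. Given $(z,z')$, the point $\tilde v=u+\sigma\alpha+x$ has density at most $2$.

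Suppose that $t\ge t'$, the other case being symmetric, and put $n=t-t'\in\mc R$. The following three statements hold outside a rare event. By (F3), the base coordinate of $z_{\sigma+t'}$ lies in $u+(\sigma+t')\alpha+\mc C$, which also contains $\tilde v+t'\alpha$. By (F2), $\psi_n$ varies by at most $2\eta$ on this set. By the invariance of $\mu$, the conclusion of Lemma \ref{lem:eigen} holds at $z_{\sigma+t'}$. Together they give
\[
\big\|\Theta(z_{\sigma+t})-\Theta(z_{\sigma+t'})-2n/P+\psi_n(\tilde v+t'\alpha)\big\|\le3\eta .
\]
The same holds for $z'$, with $\tilde v+\delta$ in place of $\tilde v$. If the pair lies in $L$ at both times, subtraction and \eqref{coc} give $X_t(\tilde v,\delta)-X_{t'}(\tilde v,\delta)\in F'$. Hence
\[
\Pr\big(\delta\notin\Gamma,\ (z_{\sigma+t},z'_{\sigma+t})\in L,\ (z_{\sigma+t'},z'_{\sigma+t'})\in L\big)\le2i^{-4}+O(\eta^c).
\]
By the Cauchy--Schwarz inequality,
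\[
\Pr\big(\delta\notin\Gamma,\ (z_{\sigma+t},z'_{\sigma+t})\in L\big)\le Ci^{-2}.
\]
The pair $(z_{\sigma+t},z'_{\sigma+t})$ has law $\rho$. By (F3), outside a rare event its displacement lies in $\delta+\mc C(2H_0,2x_0)$. Together with Step 1 this proves the proposition.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:eigen}]
By (F1) there is a moderate $Y\ge1$ such that $|f_n(u)-n|\le YP$ outside a rare set. By \eqref{noise} and (F1), $|f_{m_N}(u)-n|\le\eta P/2$ outside a rare set. By Lemma \ref{lem:DK}(ii) with $q=q_*$, outside a rare set,
\[
|f_m(u+n\alpha)-m|\le\eta P/2\qquad\text{for all } |m|\le4YP .
\]
Now $f_{m_N-n}(u+n\alpha)=f_{m_N}(u)-f_n(u)$ has absolute value at most $2YP$. Since $f_m$ increases with $m$, it follows that $|m_N-n|\le4YP$. Hence $|m_N-2n+f_n(u)|\le\eta P$. Finally $\Theta(T^Nz)-\Theta(z)=m_N/P\bmod1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stretch}]
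By Lemma \ref{lem:DK}(iv) and (F4), we have $\|X_{jn}(v,\delta)-X_{jn}(v,\delta')\|\le\eta$ outside a set of measure $C\zeta$. After enlarging the arcs of $F^*$, we may therefore assume $\delta=\delta'$.

Write $n=lq$ as in (F4). Let $U$ be the set of $v$ with $\dist(v+m\alpha)>3\zeta/q$ for all $0\le m<jn$. Its complement has measure at most $C\Lambda\zeta=C/\Lambda$. This follows from Lemma \ref{lem:DK}(iii), using the first bound if $l=1$ and the second otherwise.

Cut $\T$ into $q/\zeta$ intervals of length $\zeta/q$, and let $I$ be one that meets $U$. Since $\delta'\le\zeta/q$, the first $jn$ iterates of $I+[0,\delta']$ stay at distance at least $\zeta/q$ from $\mc S$. Any $q$ consecutive points of an orbit are $1/(2q)$-separated. One of them lies within $2/q$ of the distinguished point in (H2), on the distinguished side. So (H2) gives
\[
c\,jl\,q^{2+\gamma}\le f_{jn}''\le C\zeta^{-3}jl\,q^{2+\gamma}\qquad\text{on } I+[0,\delta'].
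\]
Thus $X_{jn}(\cdot,\delta')$ lifts to an increasing function on $I$. Its derivative lies between $cD$ and $C\zeta^{-3}D$, where $D=\delta'jlq^{2+\gamma}/P$, and $D\ge q$ by (F4). It passes through a given arc of length $C\eta$ at most $C\zeta^{-2}D/q$ times, and each passage takes an interval of length at most $C\eta/D$. Summing over the intervals $I$ and the arcs of $F^*$ gives a total measure at most $Ci^{400}\zeta^{-3}\eta\le1/\Lambda$.
\end{proof}

This completes the proof of Theorem \ref{thm:torus}.

\section*{Appendix: Proofs of Lemmas \ref{lem:K} and \ref{lem:dev}}

\begin{proof}[Proof of Lemma \ref{lem:K}]
For $x'$ on the stable, respectively unstable, line of $x$, put
\[
w^s(x,x')=\sum_{n\ge0}\big(\vphi(A^nx)-\vphi(A^nx')\big),\qquad w^u(x,x')=\sum_{n\ge1}\big(\vphi(A^{-n}x')-\vphi(A^{-n}x)\big).
\]
Let $x'$ range over the stable segment of $x$ in a Markov rectangle. The sets $\{(x',K_{w^s(x,x')}y)\}$ form an increasing generating measurable partition for $T$. By the Rokhlin--Sinai theorem \cite{RS}, the Pinsker algebra is measurable with respect to every iterate of this partition. The same holds for unstable segments and $T^{-1}$.

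Let $G$ be a bounded Pinsker-measurable function, and put $G_x=G(x,\cdot)\in L^2(M)$. It follows that $G_x=G_{x'}\circ K_{w^s(x,x')}$ whenever $x$ and $x'$ belong to a fixed set of full measure and lie on one stable line. The same holds for unstable lines. Let $\varpi(x,p,q)$ be the sum of the $w^s$ and $w^u$ around the parallelogram with vertex $x$ and with stable and unstable sides of signed lengths $p$ and $q$. This function is continuous, and $\varpi(x,0,0)=0$. By Fubini's theorem, $G_x\circ K_{\varpi(x,p,q)}=G_x$ for almost all $(x,p,q)$.

Suppose that $\varpi\equiv0$. Then there is a continuous $w:\R^2\to\R$ whose increments along stable and unstable lines are $w^s$ and $w^u$. The function $w\circ A-w-\vphi$ is constant along both families of lines, hence constant. For the same reason $w(x+k)-w(x)$, for $k\in\Z^2$, does not depend on $x$. It defines an $A$-invariant homomorphism $\Z^2\to\R$, which must vanish. So $\vphi$ is cohomologous to a constant, contrary to our assumption.

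Hence $\varpi(x,\cdot,\cdot)$ takes an interval of values for all $x$ in a non-empty open set. The stabilizer of $G_x$ is a closed subgroup of $\R$, and the flow is ergodic. So $G_x$ is constant for almost every $x$ in this set. Applying this to all the functions $G\circ T^n$ and using the ergodicity of $A$, we see that $G$ depends only on $x$. Since $A$ is $K$, the function $G$ is constant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dev}]
We first consider a function $g$ of bounded variation, with $\|g\|_{BV}=\sup|g|+\operatorname{Var}g$, and the towers of $E$ over $I^{(n)}$. The floors of a tower are disjoint intervals. So the sum of $g$ along tower $\lx$ differs by at most $\operatorname{Var}g$ from its mean $g_\lx$ over the base. Moreover $\sum_\lx\lambda^{(n)}_\lx g_\lx=\int g$.

By (R3), each column of $B_{n+1}\cdots B_{2n}$ is a multiple of $\lambda^{(n)}$, up to factors $1+O(e^{-cn})$ in the coordinates. A tower of time $2n$ and height $H$ contains at most $C2^{-n}H$ towers of time $n$. So the sum of $g$ along it equals $H\int g+O(He^{-cn}\|g\|_{BV})$.

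Take the largest $n$ with $R_{2n}\le\sqrt N$. By (R3), $n\ge c\log N$ for large $N$. Cutting an orbit into towers of time $2n$ and two end pieces, we find $c_1>0$ with
\[
\Big|g_m-m\int g\Big|\le CN^{1-c_1}\|g\|_{BV}\qquad(|m|\le N).
\]
Apply this to $g=f1_{\{\dist>r\}}$ with $r=N^{-c_1}$. Then $\|g\|_{BV}\le Cr^{-\gamma}$ and $\|f-g\|_1\le Cr^{1-\gamma}$. The lemma follows with $\theta=1-c_1(1-\gamma)$.
\end{proof}

\end{document}
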